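\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{\textbf{\large A short proof of Moriyama's intersection theorem\\
for special Legendrian deformations}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
{\small\textbf{Abstract.}
Moriyama proved that the deformation space of a compact special Legendrian submanifold
of a Sasaki-Einstein manifold is an intersection of two smooth deformation spaces.
We give a short proof by writing down a chart for each of the two spaces.
Up to rescaling one variable, the two charts have the same derivative,
and it is inverted by solving one equation for the operator $1+\Delta$.}
\end{quote}

\section{Introduction}
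Special Lagrangian submanifolds are among the basic examples in the calibrated geometry
of Harvey and Lawson~\cite{HL}, and McLean showed that the compact ones deform without
obstruction~\cite{Mc}. The links of special Lagrangian cones, called special Legendrian
submanifolds, behave differently. Their infinitesimal deformations form an eigenspace of the
Laplacian~\cite{FHY}, and these need not be integrable: Chen and Lien recently found
obstructed ones for the Harvey-Lawson cones in $\mathbb{C}^8$ and $\mathbb{C}^9$~\cite{CL}.
Moriyama showed that the deformation problem nevertheless splits into two unobstructed
problems~\cite{Mo}.

Let $(M,g)$ be a simply connected compact Sasaki-Einstein manifold of dimension $2n+1$.
It carries a contact form $\eta$, the $2$-form $\omega^T=\frac12d\eta$ and a complex
$n$-form $\psi=\psi^{\rm Re}+\sqrt{-1}\,\psi^{\rm Im}$ (see Section~3).
An $n$-dimensional submanifold is special Legendrian exactly when $\psi^{\rm Im}$ and $\eta$
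vanish on it. Let $X$ be a compact connected special Legendrian submanifold.
We write $\mathcal{M}_X$, $\mathcal{N}_X$ and $\mathcal{L}_X$ for the moduli spaces of
$C^\infty$ deformations of $X$ which preserve the vanishing of
\[
(\psi^{\rm Im},\eta),\qquad(\psi^{\rm Im},\omega^T)\qquad\text{and}\qquad\eta,
\]
respectively. A superscript $s,\alpha$ indicates deformations of class $C^{s,\alpha}$,
where $s\ge3$ is an integer and $0<\alpha<1$.
Our aim is a short proof of the main theorem of~\cite{Mo}.

\begin{thm}[{\cite[Theorem 1.1]{Mo}}]\label{main}
We have $\mathcal{M}_X=\mathcal{N}_X\cap\mathcal{L}_X$.
The space $\mathcal{L}_X^{s,\alpha}$ is smooth at every point of $\mathcal{L}_X$,
and $\mathcal{N}_X^{s,\alpha}$ is smooth at every point of $\mathcal{M}_X$.
\end{thm}

We have spelled out the points at which smoothness is proved in
\cite[Proposition~2.7 and Theorem~4.8]{Mo}. We use the same normal graphs and the same
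H\"older spaces as that paper, and we recover its tangent spaces.

The original proof rests on a general criterion for unobstructedness,
which Kawai later adapted to special affine Legendrian submanifolds~\cite{K}.
For each of the two spaces one builds a differential complex, checks that its Laplacian is
elliptic, and uses its Hodge decomposition to place the image of the nonlinear map inside the
image of the linearization. We replace these steps by a change of sign.
A normal vector field is a pair $(f,a)$ of a function and a $1$-form,
and the special Legendrian equations linearize to
\[
(f,a)\longmapsto\bigl(d^*a+(n+1)f,\ a+\tfrac12df\bigr).
\]
Eliminating $a$ gives $\Delta-2(n+1)$, which may have a kernel.
But $\mathcal{L}_X$ does not involve the first equation, so we may alter that equation at will.
Likewise $\mathcal{N}_X$ involves only the exterior derivative of the second equation,
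so we may add an exact form to it. Either freedom lets us reverse the sign of one of the two
terms containing $f$. Elimination then gives the invertible operator $1+\Delta$, after a choice
of constants, and the inverse function theorem applies.

The description by normal graphs and the computation in Lemma~\ref{lin} follow
\cite{Mc,Mo}. The space $E$ below comes from the device, also used in~\cite{Mo},
of pulling back $\eta$ and $d\eta$ together. Completing a system of equations to a chart is the
idea of the usual proof of the implicit function theorem, and a description of nearby
Legendrian submanifolds is classical from the Legendrian neighbourhood theorem~\cite{G},
which we do not use. What we add is the change of sign, which settles both halves of the
theorem with a single isomorphism. No result of~\cite{Mo} is assumed.

Section~2 contains this isomorphism, and Section~3 recalls the structure equations.
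Theorem~\ref{main} is proved in Section~4. Section~5, which is not needed for that proof,
treats further points of $\mathcal{N}_X$, more general Sasaki manifolds,
and the deformations given by harmonic $1$-forms.

\section{Deformations of submanifolds}
Throughout this section $X$ is a compact $C^\infty$ submanifold, without boundary,
of a Riemannian manifold $M$, and $\wedge^p=\wedge^pT^*X$.

\subsection{Normal graphs}
Let $U$ be a small ball about $0$ in $C^{s,\alpha}(NX)$. The deformations near $X$ are
represented by the embeddings $\exp_v:x\mapsto\exp_xv(x)$ with $v\in U$.
Suppose that a system $\Phi$ of forms on $M$ vanishes on $X$. As in \cite[Section~2.1]{Mo},
the moduli space of $C^{s,\alpha}$ deformations preserving this condition is
\emph{smooth at $X$} if $\{v\in U\mid\exp_v^*\Phi=0\}$ is a Banach submanifold of $U$ near $0$.

Let $\varphi$ be a smooth $p$-form on $M$. In local coordinates, $\exp_v^*\varphi$ is a
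polynomial in the first derivatives of $v$ whose coefficients are smooth functions of
$(x,v(x))$. Hence $v\mapsto\exp_v^*\varphi$ is a smooth map $U\to C^{s-1,\alpha}(\wedge^p)$.
By Cartan's formula, its derivative at $0$ is
\begin{equation}\label{cartan}
v\longmapsto d\bigl((i_v\varphi)|_X\bigr)+(i_vd\varphi)|_X .
\end{equation}

\subsection{A linear isomorphism}
Give $X$ any smooth metric and put $\Delta=dd^*+d^*d$. Apart from the inverse function theorem,
we need one standard fact of Schauder theory (see \cite[Chapter~1]{J}):
for every $k\ge0$, the positive elliptic operator
\begin{equation}\label{schauder}
1+\Delta:C^{k+2,\alpha}(\wedge^p)\longrightarrow C^{k,\alpha}(\wedge^p)
\quad\text{is bijective.}
\end{equation}
Consider the Banach spaces
\begin{align*}
E&=\{b\in C^{s-1,\alpha}(\wedge^1)\mid db\in C^{s-1,\alpha}(\wedge^2)\},\\
V&=C^{s,\alpha}(\wedge^0\oplus\wedge^1),\qquad W=C^{s-1,\alpha}(\wedge^0)\oplus E,
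\end{align*}
where $E$ has the norm $\|b\|_{C^{s-1,\alpha}}+\|db\|_{C^{s-1,\alpha}}$.
The closed forms in $E$ make up a closed subspace $Z$.

\begin{lem}\label{iso}
The operator $A:V\to W$ given by
\[
A(f,a)=(d^*a+f,\ a-df)
\]
is an isomorphism.
\end{lem}
\begin{proof}
It is bounded because $d(a-df)=da$. Given $(h,b)\in W$, the equation $A(f,a)=(h,b)$
is equivalent to
\[
a=b+df,\qquad(1+\Delta)f=h-d^*b .
\]
By (\ref{schauder}) this has exactly one solution with $f\in C^{s,\alpha}$, and then
$a\in C^{s-1,\alpha}\subset C^{2,\alpha}$. Moreover
\[
(1+\Delta)a=a+d(h-f)+d^*db\in C^{s-2,\alpha},
\]
so (\ref{schauder}) gives $a\in C^{s,\alpha}$. Thus $A$ is a bounded bijection.
\end{proof}

\section{Sasaki-Einstein manifolds}
We recall the standard structures; see \cite{BG} for details.
The cone $(\mathbb{R}_{>0}\times M,\,dr^2+r^2g)$ is Ricci-flat K\"ahler, with complex structure
$J$ and K\"ahler form $\omega=\frac12d(r^2\eta)$. On $M=\{r=1\}$ the Reeb field is
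$\xi=J(r\partial_r)$, the bundle $D=\ker\eta$ is $J$-invariant, and
\[
\eta(\xi)=1,\qquad i_\xi\omega^T=0,\qquad\xi\perp D,\qquad g|_D=\omega^T(\cdot,J\cdot).
\]
We fix a parallel holomorphic volume form $\Omega$ on the cone, of modulus $1$ on unitary
frames. It is homogeneous of degree $n+1$. With $\psi=(i_{r\partial_r}\Omega)|_M$ we have
$\Omega=(\frac{dr}{r}+\sqrt{-1}\,\eta)\wedge r^{n+1}\psi$.
Hence $\psi$ has modulus $1$ on unitary frames of $D$, and
\begin{equation}\label{str}
i_\xi\psi=0,\qquad i_{Je}\psi=\sqrt{-1}\,i_e\psi\quad(e\in D),\qquad
d\psi=\kappa\sqrt{-1}\,\eta\wedge\psi
\end{equation}
with $\kappa=n+1$. The last equation is the restriction to $M$ of
$d\,i_{r\partial_r}\Omega=(n+1)\Omega$.

An $n$-dimensional submanifold $X\subset M$ is \emph{Legendrian} if $\eta|_X=0$.
It is \emph{special Legendrian} if its cone is special Lagrangian, that is, if the forms
\[
\omega=r\,dr\wedge\eta+r^2\omega^T,\qquad
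\Omega^{\rm Im}=r^ndr\wedge\psi^{\rm Im}+r^{n+1}\eta\wedge\psi^{\rm Re}
\]
vanish on $\mathbb{R}_{>0}\times X$. This amounts to $\eta|_X=0$ and $\psi^{\rm Im}|_X=0$.
In that case $\psi|_X$ is real and has unit length, and we take it as the volume form of $X$.

\section{Deformations of special Legendrian submanifolds}
\subsection{Infinitesimal deformations}
Let $X$ be a compact Legendrian submanifold with the induced metric.
Then $NX=\mathbb{R}\xi\oplus J(TX)$. We identify $C^{s,\alpha}(NX)$ with $V$ by writing
\[
v=f\xi-Ja^\sharp,
\]
where $a^\sharp$ is the vector field dual to the $1$-form $a$. For $v\in U$ put
\[
B(v)=\tfrac12\exp_v^*\eta,\qquad H(v)=*\exp_v^*\psi^{\rm Im},
\]
the second map being used only when $X$ is special Legendrian.
By Section~2.1, the maps $H$, $B$ and $v\mapsto dB(v)=\exp_v^*\omega^T$ are smooth with values
in $C^{s-1,\alpha}$. In particular $B:U\to E$ is smooth.

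\begin{lem}\label{lin}
We have $d_0B(f,a)=a+\frac12df$. If $X$ is special Legendrian, then also
$d_0H(f,a)=d^*a+\kappa f$.
\end{lem}
\begin{proof}
Since $\eta(v)=f$ and $(i_v\omega^T)|_X=a$, the first formula follows from (\ref{cartan}).
For the second, (\ref{str}) together with $\eta|_X=0$ and $\psi|_X={\rm vol}$ gives
\[
(i_v\psi)|_X=-\sqrt{-1}\,{*a},\qquad(i_vd\psi)|_X=\kappa\sqrt{-1}\,f\,{\rm vol}.
\]
Take imaginary parts in (\ref{cartan}) and use $-{*d*a}=d^*a$.
\end{proof}

\subsection{Charts for the two deformation spaces}
\begin{proof}[Proof of Theorem~\ref{main}]
Wherever the pull-back of $\eta$ vanishes identically, so does that of $\omega^T$.
Thus a family of embeddings annihilates $(\psi^{\rm Im},\eta)$ if and only if it annihilates
both $(\psi^{\rm Im},\omega^T)$ and $\eta$. This is the equality
$\mathcal{M}_X=\mathcal{N}_X\cap\mathcal{L}_X$.

To prove smoothness, we rename the point under consideration $X$.
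It is Legendrian in the case of $\mathcal{L}_X^{s,\alpha}$ and special Legendrian in the case of
$\mathcal{N}_X^{s,\alpha}$. In these two cases define a smooth map $U\to W$ by
\begin{align*}
\Theta_{\mathcal L}(v)&=\bigl(d^*a-\tfrac12f,\ B(v)\bigr),\\
\Theta_{\mathcal N}(v)&=\bigl(H(v),\ B(v)-(\kappa+\tfrac12)\,df\bigr),
\end{align*}
where $v=(f,a)$. Both maps send $0$ to $0$, and by Lemma~\ref{lin}
\[
d_0\Theta_{\mathcal L}(f,a)=A(-\tfrac12f,a),\qquad
d_0\Theta_{\mathcal N}(f,a)=A(\kappa f,a).
\]
By Lemma~\ref{iso} and the inverse function theorem, both are diffeomorphisms between
neighbourhoods of $0$. Finally, since $dB(v)=\exp_v^*\omega^T$ and $df$ is closed,
\begin{align*}
\exp_v^*\eta=0&\iff\Theta_{\mathcal L}(v)\in C^{s-1,\alpha}(\wedge^0)\oplus\{0\},\\
\exp_v^*(\psi^{\rm Im},\omega^T)=0&\iff\Theta_{\mathcal N}(v)\in\{0\}\oplus Z.
\end{align*}
So each map takes its moduli space, near $0$, onto a neighbourhood of $0$ in a closed linear
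subspace of $W$. Hence both spaces are smooth at $X$.
\end{proof}

The tangent spaces are the preimages of these subspaces under the derivatives:
\begin{align*}
T_X\mathcal{L}_X^{s,\alpha}&=\{(f,a)\in V\mid a=-\tfrac12df\},\\
T_X\mathcal{N}_X^{s,\alpha}&=\{(f,a)\in V\mid d^*a+\kappa f=0,\ da=0\}.
\end{align*}
Both are complemented in $V$. For the second, note that $b\mapsto b-d^*G\,db$ is a bounded
projection of $E$ onto $Z$, where $G$ is the Green operator of $\Delta$.

\section{Further results}
\subsection{Non-Legendrian points of $\mathcal{N}_X$}
The same chart works at many points outside $\mathcal{M}_X$, including all points of
$\mathcal{N}_X$ which are sufficiently $C^1$-close to a point of $\mathcal{M}_X$.

\begin{prop}
The space $\mathcal{N}_X^{s,\alpha}$ is smooth at every $Y\in\mathcal{N}_X$
which is nowhere tangent to $\xi$.
\end{prop}
\begin{proof}
The projection $\pi:TM\to D$ maps $TY$ isomorphically onto a Lagrangian subbundle of $D|_Y$.
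Give $Y$ the metric $g(\pi\cdot,\pi\cdot)$, with volume form $\psi|_Y$.
A normal field is uniquely of the form $v=\tau+f\xi-J\pi a^\sharp$ with $\tau$ tangent to $Y$,
and $v\mapsto(f,a)$ again identifies $C^{s,\alpha}(NY)$ with $V$.

We repeat the proof of Lemma~\ref{lin}. It gives $d_0B(v)=a+\frac12d(\eta(v))$.
The field $\tau$ does not contribute to $d_0H$, because $\psi^{\rm Im}|_Y=0$.
The only new term, $-\kappa\,(\eta\wedge i_{v-\tau}\psi^{\rm Re})|_Y$, vanishes because
$(i_{v-\tau}\psi)|_Y=-\sqrt{-1}\,{*a}$ is imaginary. So $d_0H(v)=d^*a+\kappa f$, and
\[
v\longmapsto\bigl(H(v),\ B(v)-B(0)-\tfrac12d(\eta(v))-\kappa\,df\bigr)
\]
has derivative $A(\kappa f,a)$ at $0$. As $B(0)$ is closed, the moduli space is the preimage of
$\{0\}\oplus Z$ under this local diffeomorphism.
\end{proof}

\subsection{Other values of $\kappa$}
Moriyama extends his theorem to Sasaki manifolds with an almost transverse Calabi-Yau structure
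\cite[Section~5.3]{Mo}. These carry a form $\psi$ of modulus $1$ on unitary frames of $D$ which
satisfies (\ref{str}) for some real constant $\kappa$, and special Legendrian submanifolds are
again characterized by the vanishing of $(\psi^{\rm Im},\eta)$.
The case $\kappa=0$ is that of the contact Calabi-Yau manifolds of~\cite{TV}.

\begin{prop}
Theorem~\ref{main} holds for every real $\kappa$.
\end{prop}
\begin{proof}
The value of $\kappa$ mattered only for $\Theta_{\mathcal N}$, where we used $\kappa\ne0$.
Let $\kappa=0$. Then $\psi$ is closed, so $\int_XH(v)=0$ by Stokes' theorem.
Hence the moduli space is the preimage of $\mathbb{R}\oplus Z$ under
\[
v\longmapsto\Bigl(H(v)+\int_Xf,\ B(v)-\tfrac32df\Bigr).
\]
The derivative $(f,a)\mapsto(d^*a+\int_Xf,\ a-df)$ differs from $A$ by a compact operator,
so it has index zero. An element of its kernel satisfies $\int_Xf=0$, $a=df$ and $\Delta f=0$,
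and therefore vanishes since $X$ is connected. Thus the map is a local diffeomorphism.
\end{proof}

\subsection{Deformations given by harmonic $1$-forms}
We return to the Sasaki-Einstein case. Let $\mathcal{H}^1(X)\subset Z$ be the space of
harmonic $1$-forms.

\begin{cor}\label{harm}
The space $\mathcal{N}_X^{s,\alpha}$ contains a submanifold through $X$ with tangent space
$\{0\}\oplus\mathcal{H}^1(X)$, whose only Legendrian point is $X$.
\end{cor}
\begin{proof}
Take the fields $v(b)=\Theta_{\mathcal N}^{-1}(0,b)$ for small $b\in\mathcal{H}^1(X)$.
The tangent space is as stated because $A(0,b)=(0,b)$.
The form $\exp_{v(b)}^*\eta$ is cohomologous to $2b$, so it vanishes only for $b=0$.
\end{proof}

\begin{rem}
The deformations in Corollary~\ref{harm} move along $D$ to first order.
A separate statement, \cite[Theorem~1.2]{Mo}, concerns deformations which move along $D$ at all
times, and we do not claim it. Its proof in the arXiv version uses that $\int_XH(v)=0$ whenever
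$\eta(v)=0$, and this can fail. Let $X\subset S^5$ be the real sphere
$x=(\cos\theta,\sin\theta\cos\phi,\sin\theta\sin\phi)$, and let
$v=\sqrt{-1}\,u(\theta)\,\partial_\theta x$. Then $\exp_v$ is the map
$z=x\cos u+\sqrt{-1}\,\partial_\theta x\sin u$, and the coefficient of $d\theta\wedge d\phi$ in
$\exp_v^*\psi$ is
\[
\det(z,\partial_\theta z,\partial_\phi z)
=(\cos u\sin\theta+\sqrt{-1}\sin u\cos\theta)(\cos2u+\sqrt{-1}\,u').
\]
Its imaginary part is $(\sin u\sin\theta)'-2\sin^3u\cos\theta$. This has negative integral if
$u\ge0$ is a small nonzero function supported in $(0,\pi/2)$.
Theorem~\ref{main} is not affected.
\end{rem}

\end{document}
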